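\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Oscillations of a fractal drum]{On the oscillations of the heat content of a fractal drum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heat content, heat trace, fractal polygon, Weyl--Berry conjecture, quasimode}
\subjclass[2020]{Primary: 35K05; Secondary: 35P20, 28A80}

\begin{abstract}
Let $D_s$ be the connected planar set obtained by repeatedly attaching regular $k$-gons, scaled by
$s$, to the middles of the edges. Van den Berg and den Hollander showed that its heat content contains
a term $p_s(\log t)t^{1-d/2}$ with $p_s$ periodic. We prove that $p_s$ is non-constant for all admissible
$k$ and $s$. We also give local conditions on a lattice self-similar drum in $\R^m$ which force its heat
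content, or the second term of its eigenvalue counting function, to oscillate.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
Berry, \cite{B}, asked how a fractal boundary enters the second term of Weyl's law, and the same
question arises for the heat trace and the heat content. For self-similar drums a dichotomy is expected,
see Lapidus \cite[Conjecture 3]{L}. If the logarithms of the scaling ratios generate a dense subgroup of
$\R$, then the boundary should contribute a pure power. In the remaining case, the lattice case, this power
should be multiplied by a non-constant log-periodic function.

Renewal theory produces the periodic function. This was carried out for disjoint unions of similar sets in
\cite{LV}, for the heat content of von Koch snowflakes in \cite{FLV} and \cite{vdB}, and for the heat
content of fractal polygons in \cite{vdBdH}. See \cite{HL} for a recent treatment in terms of possible complex
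dimensions. The method gives the periodic function as a series whose terms are not known explicitly, and it
does not show that the function is non-constant. For a disjoint union this can be seen directly,
since each eigenvalue of the generator recurs with large multiplicity. Such pieces can be joined through
openings whose relative size tends to $0$, as in \cite{FV} and \cite{E}, but then self-similarity is lost. In a
connected self-similar drum the openings are comparable to the pieces, and the multiplicities are no longer available.
In this paper we prove oscillation for drums of that kind.

Let $D\subset\R^m$, $m\ge2$, be an open set with finite Lebesgue measure $|D|$. We write $L$ for the
Dirichlet Laplacian on $D$, and $0<\lambda_1\le\lambda_2\le\cdots$ for its eigenvalues. The \emph{heat content},
the \emph{heat trace} and the \emph{counting function} are
\begin{equation*}
E_D(t)=\int_D(1-e^{-tL}1)\,dx,\quad Z_D(t)=\sum_j e^{-t\lambda_j},\quad N_D(\lambda)=\#\{j:\lambda_j\le\lambda\}.
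\end{equation*}
Thus $E_D(t)$ is the heat in $D$ at time $t$ if $D$ starts at temperature $0$ and $\partial D$ is held at temperature $1$.

We recall the fractal polygon of \cite{vdBdH}. Fix $k\ge3$ and $0<s<1$. Generation $0$ is an open regular
$k$-gon with edges of length $1$. Generation $1$ consists of $k$ open regular $k$-gons with edges of length $s$,
attached from outside to the middles of its edges. The open edge along which a polygon is attached is its \emph{base}.
Generation $j+1$ is obtained by attaching polygons with edges of length $s^{j+1}$ to the middles of those edges of
generation $j$ which are not bases. The polygons are pairwise disjoint if and only if $0<s\le s_k$, where
$s_k$ is computed in \cite{vdBdH}. For example $s_4=\sqrt2-1$. For such $s$ let $D_s$ be the union of all
the polygons and their bases, and put
\begin{equation*}
d=\frac{\log(k-1)}{\log(1/s)},\qquad \beta=1-\frac d2,\qquad \omega=\frac{\pi}{\log(1/s)}.
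\end{equation*}
The set $D_s$ is open, bounded and connected. Its area is finite, so $(k-1)s^2<1$ and $0<d<2$.
It was shown in \cite{vdBdH} that
\begin{equation}\label{e1}
E_{D_s}(t)=p_s(\log t)t^{\beta}+At^{1/2}+A't^{1/2}\log t+Bt+O(e^{-c/t}),\quad t\downarrow0,
\end{equation}
where $c>0$, $A'=0$ unless $d=1$, and $p_s$ is continuous with period $\log(s^{-2})$. To the best of our
knowledge it has remained open, for every $k$ and $s$, whether $p_s$ is constant. Our main result settles this.

\begin{theorem}\label{T1}
Let $k\ge3$ and $0<s\le s_k$. The Fourier series $\sum_{n\in\Z}c_ne^{in\omega z}$ of $p_s$ satisfies
\begin{equation}\label{e2}
\sum_{n\in\Z}|n|^{\beta+1/2}e^{\pi\omega|n|/2}|c_n|=\infty.
\end{equation}
In particular $p_s$ is not constant, and infinitely many $c_n$ are non-zero.
\end{theorem}

By \eqref{e2}, $p_s$ has no holomorphic extension to a strip $|\mathrm{Im}\,z|<b$ with $b>\pi/2$. By
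\eqref{e1} and \eqref{e2}, the meromorphic continuation of $\int_0^1E_{D_s}(t)t^{-z-1}dt$ has a pole at infinitely many of the
points $\beta+in\omega$. The theorem includes the range $d\le1$, where the periodic term is not the leading one.

When the fractal term dominates, no expansion such as \eqref{e1} is needed. Let $G\subset\R^m$ be a bounded open set
and let $\emptyset\ne\Gamma\subset\partial G$. A \emph{copy of $(G,\Gamma)$ in $D$ at scale $r$} is a set $\Phi(G)$, where
$\Phi$ is a similarity with ratio $r$ such that
\begin{equation*}
\Phi(G)\subset D,\qquad \Phi(\Gamma)\subset\partial D.
\end{equation*}
We say that $D$ \emph{repeats $(G,\Gamma)$ with exponent $d$} if there are $c_0>0$ and a sequence of scales $r\downarrow0$
at each of which $D$ contains at least $c_0r^{-d}$ pairwise disjoint copies.

This is where the lattice property enters. Let $\Phi_1,\dots,\Phi_n$ be contracting similarities whose ratios $r_i$ generate the
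group $r_0^{\Z}$, $r_0<1$, and let $\sum_ir_i^d=1$. By the renewal theorem, the number of words in the $\Phi_i$ with ratio
$r_0^j$ is asymptotic to a positive multiple of $r_0^{-jd}$. So if the images of $G$ under all words are
pairwise disjoint copies in $D$, then $D$ repeats $(G,\Gamma)$ with exponent $d$.

We call $(G,\Gamma)$ a \emph{slab} if $G=U\times(0,h)$ and $\Gamma=U\times\{0,h\}$, where $h>0$ and $U\subset\R^{m-1}$ is non-empty, bounded and open.

\begin{theorem}\label{T2}
Let $m-1<d<m$, and suppose that $D$ repeats a slab with exponent $d$. Then $t^{(d-m)/2}E_D(t)$
does not tend to a finite limit as $t\downarrow0$.
\end{theorem}

For the eigenvalues we need better confinement than a slab provides. A function $u\in H^1_0(G)$ is \emph{admissible} if
$\Delta u\in L^2(G)$ and the support of $u$, as a closed subset of $\R^m$, meets $\partial G$ only in points of $\Gamma$.
We call $(G,\Gamma)$ a \emph{trap} if for each $q>0$ there are arbitrarily large $\kappa$ for which some admissible $u$ satisfies
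\begin{equation}\label{e3}
\|u\|_{L^2(G)}=1,\qquad \|(\Delta+\kappa^2)u\|_{L^2(G)}\le\kappa^{-q}.
\end{equation}
Quasimodes of this kind are classically associated with stable periodic billiard orbits, see \cite{KR} and \cite{R}.

\begin{theorem}\label{T3}
Let $m-1<d<m$. Suppose that $D$ repeats a trap with exponent $d$, and that
\begin{equation}\label{e4}
|\{x\in D:\dist(x,\partial D)\le r\}|\le Cr^{m-d},\quad r>0.
\end{equation}
Then $t^{d/2}\big(|D|(4\pi t)^{-m/2}-Z_D(t)\big)$ does not tend to a finite limit as $t\downarrow0$. Consequently there
is no constant $a$ such that
\begin{equation}\label{e5}
N_D(\lambda)=\frac{|D|\,\lambda^{m/2}}{(4\pi)^{m/2}\Gamma(1+m/2)}-a\lambda^{d/2}+o(\lambda^{d/2}),\quad\lambda\to\infty.
\end{equation}
\end{theorem}

Apart from \eqref{e4}, these theorems assume nothing about the rest of the boundary, or about the size of the openings.
As an application take $k=4$. For $g\in C_c^\infty((s/2,1/2))$ with $0\le g<1/4$, put
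\begin{equation*}
Q_g=\{(x,y):|x|<1/2,\ |y|<1/2-g(x)\}.
\end{equation*}
Let $D_{s,g}$ be obtained from $D_s$ by replacing each square of generation $j\ge1$ with the corresponding similar image of
$Q_g$, the base corresponding to the edge $x=-1/2$. This is again a connected self-similar drum of lattice type.

\begin{theorem}\label{T4}
Let $k=4$ and $1/3<s\le\sqrt2-1$. There are functions $g$, arbitrarily close to $0$ in $C^\infty$, such that $D_{s,g}$
satisfies \eqref{e5}, with $m=2$ and $d=\log3/\log(1/s)$, for no constant $a$.
\end{theorem}

We do not prove the lattice half of Lapidus' conjecture in general. In particular our results say nothing about
the von Koch snowflake, which contains no slab, or about the counting function of the unperturbed set $D_s$.

The proofs rest on positivity. The heat content is a transform of a positive spectral measure. A pure power in its
expansion would force this measure to be spread evenly over short intervals of frequencies. On the other hand, a wave
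bouncing across a slab has an almost sharp frequency, and all copies at the same scale share that frequency.
The resulting peak cannot be cancelled by the rest of the domain. The quasimodes in a slab are the bouncing ball modes
familiar from \cite{D} and \cite{H}. For Laplacians on fractals, Barlow and Kigami, \cite{BK}, obtained
oscillation by replicating exactly localised eigenfunctions. Such eigenfunctions do not exist in a connected open set,
and we replicate quasimodes in their place.

Section~\ref{S2} collects some general facts. Theorems \ref{T2}, \ref{T1}, \ref{T3} and \ref{T4} are proved in
Sections \ref{S3}, \ref{S4}, \ref{S5} and \ref{S6} respectively.

\section{Notation and preliminary lemmas.}\label{S2}
We use $c$ and $C$ for positive constants which may change from line to line, and $\|\cdot\|$ for $L^2$ norms. Let
$\{\varphi_j\}$ be a real orthonormal basis of eigenfunctions of $L$, and define
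\begin{equation*}
\nu=\sum_j\Big(\int_D\varphi_j\Big)^2\delta_{\sqrt{\lambda_j}}.
\end{equation*}
This is a positive measure of mass $|D|$, and
\begin{equation}\label{e6}
E_D(t)=\int_0^\infty(1-e^{-t\xi^2})\,\nu(d\xi).
\end{equation}
Powers of $t$ have a representation of the same form:
\begin{equation}\label{e7}
t^\alpha=\frac{2\alpha}{\Gamma(1-\alpha)}\int_0^\infty(1-e^{-t\xi^2})\,\xi^{-1-2\alpha}d\xi,\quad 0<\mathrm{Re}\,\alpha<1.
\end{equation}

For each $\tau_0>0$ there is an even function $f\in C_c^\infty((-\tau_0,\tau_0))$ such that
\begin{equation}\label{e8}
\psi(\xi):=\int_\R f(\tau)\cos(\tau\xi)\,d\tau\ge0\ \text{ on }\R,\qquad\psi\ge1\ \text{ on }[-1,1].
\end{equation}
Indeed, take a large multiple of $\phi*\phi$, where $\phi\ge0$ is an even bump function with small support.

\begin{lemma}\label{L1}
Let $\Phi(G)$ be a copy of $(G,\Gamma)$ in $D$ at scale $r$, and let $u$ be admissible. Then $v=u\circ\Phi^{-1}$,
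extended by $0$, lies in the domain of $L$, and $r^2Lv=-(\Delta u)\circ\Phi^{-1}$.
\end{lemma}

\begin{proof}
We have $v\in H_0^1(\Phi(G))\subset H^1_0(D)$. Since $\Phi(\Gamma)\cap D=\emptyset$, $v$ vanishes near each point of
$D\setminus\Phi(G)$. So its distributional Laplacian in $D$ is $r^{-2}(\Delta u)\circ\Phi^{-1}$, extended by $0$, and this is in $L^2(D)$.
\end{proof}

The next lemma turns an expansion with exponentially small remainder into a bound for $\nu$ on unit intervals.

\begin{lemma}\label{L2}
Let $0<\beta<1$ and $\theta(\xi)=\xi^{-1-2\beta}+\xi^{-2}(1+|\log\xi|)$. Suppose that $\rho$ is measurable, $|\rho|\le C\theta$, and
\begin{equation}\label{e9}
E_D(t)=\int_0^\infty(1-e^{-t\xi^2})\rho(\xi)\,d\xi+Bt+O(e^{-c/t}),\quad t\downarrow0.
\end{equation}
Then $\nu([K-1,K+1])=O(\theta(K))$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Define
\begin{equation*}
F(\tau)=\int_0^\infty(1-\cos(\tau\xi))\big(\nu(d\xi)-\rho(\xi)d\xi\big)-\frac{B\tau^2}2.
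\end{equation*}
As $\min\{1,\xi^2\}\theta(\xi)$ is integrable, $F$ is continuous, even and $O(1+\tau^2)$. Averaging against the density
$(\pi t)^{-1/2}e^{-\tau^2/(4t)}$ on $(0,\infty)$ sends $\cos(\tau\xi)$ to $e^{-t\xi^2}$, and $\tau^2/2$ to $t$.
Put $x=1/(4t)$, $b=4c$ and $F_1(y)=y^{-1/2}F(y^{1/2})$. Then \eqref{e6} and \eqref{e9} give
\begin{equation*}
\int_0^\infty e^{-xy}F_1(y)\,dy=O(e^{-bx}),\quad x\to\infty.
\end{equation*}
The integral over $(b,\infty)$ obeys the same bound. Hence the entire function
$z\mapsto\int_0^be^{z(b-y)}F_1(y)dy$, which is of exponential type, is bounded on the positive real axis.
It is also bounded for $\mathrm{Re}\,z\le0$. By the Phragm\'en--Lindel\"of theorem in the two remaining quadrants
it is bounded, and so constant. It tends to $0$ along the negative real axis. Therefore $F=0$ on
$[-\tau_0,\tau_0]$, where $\tau_0=b^{1/2}$.

Take $f$ and $\psi$ as in \eqref{e8}, and put $\psi_K(\xi)=\psi(\xi-K)+\psi(\xi+K)-2\psi(K)$. The identity
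$\int_\R 2f(\tau)\cos(K\tau)F(\tau)d\tau=0$ reads
\begin{equation}\label{e10}
\int_0^\infty\psi_K\,d\nu=\int_0^\infty\psi_K\,\rho\,d\xi+B\psi''(K).
\end{equation}
The left-hand side is at least $\nu([K-1,K+1])-2|D|\psi(K)$. For $0<\xi\le K/2$ we have
$|\psi_K(\xi)|\le\xi^2\sup_{x\ge K/2}|\psi''(x)|$. Since $\psi$ is a Schwartz function, this range contributes less than any power of
$1/K$ to the right-hand side of \eqref{e10}. The function $\theta$ decreases on $[1,\infty)$, so for $K\ge2$ the range $\xi>K/2$ contributes at most
\begin{equation*}
C\theta(K/2)\int_\R\psi+C\psi(K)\int_1^\infty\theta=O(\theta(K)).\qedhere
\end{equation*}
\end{proof}

\section{The contribution to the heat content from a slab.}\label{S3}
In this section we bound $\nu$ from below near the resonant frequencies of a slab. For $\kappa>0$ and $\eta\ge0$ let
\begin{equation*}
w_\kappa(\eta)=\frac{\eta^2}{\eta^2+\kappa^2(\eta^2-\kappa^2)^2}.
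\end{equation*}
Since $|\eta^2-\kappa^2|\ge\eta|\eta-\kappa|$, and $\kappa^2-\eta^2\ge3\kappa^2/4$ for $\eta\le\kappa/2$, we have
\begin{equation}\label{e11}
w_\kappa(\eta)\le\frac1{1+\kappa^2(\eta-\kappa)^2}\ \ (\eta\ge0),\qquad
w_\kappa(\eta)\le2\eta^2\kappa^{-6}\ \ (0\le\eta\le\kappa/2).
\end{equation}

\begin{lemma}\label{L3}
Let $G=U\times(0,h)$ be a slab, and let $\kappa=n\pi/h$ with $n$ odd and positive. If $D$ contains $M$ pairwise disjoint
copies of the slab at scale $r$, then
\begin{equation*}
\int_0^\infty w_\kappa(r\xi)\,\nu(d\xi)\ge c_GMr^m\kappa^{-2},
\end{equation*}
where $c_G>0$ depends only on $U$ and $h$.
\end{lemma}

\begin{proof}
Replacing $D$ by $r^{-1}D$, we may assume that $r=1$. Fix $\chi\in C_c^\infty(U)$ with $\int\chi=1$, and write
$x=(x',x_m)$. The function $u(x)=\chi(x')\sin(\kappa x_m)$ is admissible, and
\begin{equation*}
(\Delta+\kappa^2)u=(\Delta\chi)(x')\sin(\kappa x_m).
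\end{equation*}
Let $V$ be the sum of the images of $u$ in the $M$ copies. By Lemma~\ref{L1}, $V$ is in the domain of $L$. As $n$ is odd,
\begin{equation}\label{e12}
\int_DV=\frac{2M}\kappa,\qquad\|V\|^2=\frac{Mh}2\|\chi\|^2.
\end{equation}
A function $\phi\in C_c^\infty(D)$ vanishes at both ends of each copy. So, in the coordinates of that copy,
\begin{equation*}
\int_G\phi\,\Delta\chi\,\sin(\kappa x_m)\,dx=\frac1\kappa\int_G\frac{\partial\phi}{\partial x_m}\,\Delta\chi\,\cos(\kappa x_m)\,dx.
\end{equation*}
Summing over the copies and using the Cauchy--Schwarz inequality gives
\begin{equation*}
|\langle(L-\kappa^2)V,\phi\rangle|\le\kappa^{-1}(Mh/2)^{1/2}\|\Delta\chi\|\,\|L^{1/2}\phi\|.
\end{equation*}
By density this holds for all $\phi\in H^1_0(D)$. Hence
\begin{equation}\label{e13}
\kappa^2\|L^{-1/2}(L-\kappa^2)V\|^2\le\frac{Mh}2\|\Delta\chi\|^2.
\end{equation}
Finally we expand $\int_DV=\sum_j\langle1,\varphi_j\rangle\langle V,\varphi_j\rangle$, and apply the Cauchy--Schwarz inequality with
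the weights $w_\kappa(\sqrt{\lambda_j})$. This gives
\begin{equation*}
\Big(\int_DV\Big)^2\le\Big(\|V\|^2+\kappa^2\|L^{-1/2}(L-\kappa^2)V\|^2\Big)\int_0^\infty w_\kappa\,d\nu.
\end{equation*}
By \eqref{e12} and \eqref{e13}, the lemma holds with $c_G=8h^{-1}(\|\chi\|^2+\|\Delta\chi\|^2)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Put $\beta=(m-d)/2$, and suppose that $t^{-\beta}E_D(t)\to a\in[0,\infty)$. For $r>0$ define a finite measure $\mu_r$ on $[0,\infty)$ by
\begin{equation*}
\int\phi\,d\mu_r=r^{-2\beta}\int_0^\infty\phi(r\xi)(1-e^{-r^2\xi^2})\,\nu(d\xi).
\end{equation*}
By \eqref{e6}, for each $t\ge0$ and with $E_D(0)=0$,
\begin{equation*}
\int e^{-t\eta^2}\mu_r(d\eta)=r^{-2\beta}\big(E_D(r^2(t+1))-E_D(r^2t)\big)\to a\big((t+1)^\beta-t^\beta\big),\quad r\downarrow0.
\end{equation*}
By \eqref{e7} and the continuity theorem for Laplace transforms, $\mu_r$ converges weakly to
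$a'(1-e^{-\eta^2})\eta^{-1-2\beta}d\eta$, where $a'=2a\beta/\Gamma(1-\beta)$. The function $w_\kappa(\eta)/(1-e^{-\eta^2})$ extends to a bounded
continuous function on $[0,\infty)$. We apply Lemma~\ref{L3} with $M\ge c_0r^{-d}$, keep $\kappa=n\pi/h$ fixed, and let $r\downarrow0$ along the given sequence.
Since $m-d=2\beta$, we find that
\begin{equation*}
a'\int_0^\infty w_\kappa(\eta)\eta^{-1-2\beta}d\eta\ge c_0c_G\kappa^{-2}.
\end{equation*}
By \eqref{e11}, the range $\eta\le\kappa/2$ contributes $O(\kappa^{-4-2\beta})$ to the integral, and the range $\eta>\kappa/2$
contributes $O(\kappa^{-2-2\beta})$. As $\beta>0$, this is a contradiction for large odd $n$.
\end{proof}

\section{The heat content of the fractal polygon $D_s$.}\label{S4}
The polygons attached to a given polygon are its \emph{children}, and their bases are its \emph{openings}. An edge which is not a base
consists of an opening and two further segments, which we call \emph{walls}. As the polygons are disjoint, all walls lie in $\partial D_s$.
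The \emph{branch} rooted at a polygon of generation $j\ge1$ is the union of that polygon, its descendants, and the bases of its descendants.
There are $k(k-1)^{j-1}$ such branches. They are pairwise disjoint, and each is congruent to $s^jT$, where $T$ is a fixed
branch whose root $Q$ has edges of length $1$.

In \cite{vdBdH} the domain is described as the interior of the closure of the union of the polygons. With our definition any points of
contact between branches remain in the boundary. So that nothing depends on this convention, we first repeat the renewal argument of \cite{vdBdH}.

\begin{lemma}\label{L4}
The expansion \eqref{e1} holds for $0<s\le s_k$.
\end{lemma}

\begin{proof}
Let $Q_1,\dots,Q_{k-1}$ be the children of $Q$, let $T_i$ be the branch rooted at $Q_i$, and let $T'$ be the union of $Q$, the $Q_i$ and their bases.
For an open set $\Omega$, let $I_\Omega$ be the indicator of the event that a Brownian motion with generator $\Delta$ stays in $\Omega$ during $[0,t]$. Then
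$|\Omega|-E_\Omega(t)=\int\mathbb{E}_x[I_\Omega]\,dx$. The random variable
\begin{equation*}
I_T-I_{T'}-\sum_i(I_{T_i}-I_{Q_i})
\end{equation*}
vanishes unless the path stays in $T$ and, for some $i$, meets both the base of $Q_i$ and an opening of $Q_i$. These sets are a positive distance
apart, so this has probability $O(e^{-c/t})$, uniformly in the starting point. The areas cancel, and we obtain
\begin{equation*}
E_T(t)=\sum_iE_{T_i}(t)+E_{T'}(t)-\sum_iE_{Q_i}(t)+O(e^{-c/t}).
\end{equation*}
By \cite{vdBS}, the heat content of a bounded, connected, open planar set with polygonal boundary has the form
$a_1t^{1/2}+a_2t+O(e^{-c/t})$. By scaling, $\sum_iE_{T_i}(t)=s^{2\beta}E_T(t/s^2)$. Thus, for some constants $a_1$ and $a_2$,
\begin{equation*}
E_T(t)=s^{2\beta}E_T(t/s^2)+a_1t^{1/2}+a_2t+R(t),
\end{equation*}
where $R$ is continuous and $R(t)=O(e^{-c/t})$ as $t\downarrow0$. Since $\beta\ne1$, there is a linear combination $P$ of $t^{1/2}$, $t^{1/2}\log t$ and $t$ with
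$P(t)-s^{2\beta}P(t/s^2)=a_1t^{1/2}+a_2t$. The logarithm is needed only if $\beta=1/2$. The function
\begin{equation*}
t^{-\beta}(E_T(t)-P(t))+\sum_{j\ge1}(s^{2j}t)^{-\beta}R(s^{2j}t)
\end{equation*}
is continuous and invariant under $t\mapsto t/s^2$, and the series is exponentially small as $t\downarrow0$. So $E_T$ has an expansion of the form \eqref{e1}.
The same comparison of paths, applied to generation $0$, gives
$E_{D_s}(t)=ks^2E_T(t/s^2)+a_3t^{1/2}+a_4t+O(e^{-c/t})$, and \eqref{e1} follows.
\end{proof}

\begin{lemma}\label{L5}
The branch $T$ contains an open rectangle which has two opposite sides in walls of $T$.
\end{lemma}

\begin{proof}
It suffices to find an open segment in $T$ which ends perpendicularly at interior points of two walls. A thin rectangle about this segment then has the required properties.

If $k$ is even, then $Q$ has two opposite edges neither of which is its base. Join them by a perpendicular segment at a distance
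$x\in(s/2,1/2)$ from their midpoints.

Let $k$ be odd, and put $\gamma=\cos(\pi/k)$. Place $Q$ in the upper half-plane with an edge $e=[-1/2,1/2]\times\{0\}$. Its top vertex lies on the vertical axis.
Let $e'$ be the edge descending to the right from that vertex. We choose the placement so that neither $e$ nor $e'$ is the base of $Q$.
We look for a vertical segment with abscissa $x$. It starts in a wall of $e$ if
\begin{equation}\label{e14}
s/2<x<1/2.
\end{equation}
The edge $e'$ lies over $[0,\gamma]$, so its opening lies over
\begin{equation*}
J=(x_1-\gamma s,x_1),\qquad x_1=\gamma(1+s)/2.
\end{equation*}
The child $Q'$ attached to $e'$ is the image of $Q$ under the homothety with ratio $-s$ about the midpoint of $e'$. Hence $Q'$ has a horizontal top edge
of length $s$ whose midpoint has abscissa $x_1$.

Suppose that $k\ge5$. Then $(k-1)s^2<1$ implies that $s<1/2<\gamma$. The left wall in the top edge of $Q'$ lies over
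$J'=(x_1-s/2,x_1-s^2/2)\subset J$. Moreover
\begin{equation*}
x_1-\frac s2=\frac{\gamma-s(1-\gamma)}2<\frac12,\qquad x_1-\frac{s^2}2=\frac{s+(\gamma-s)(1+s)}2>\frac s2.
\end{equation*}
So some $x\in J'$ satisfies \eqref{e14}. By convexity, the vertical segment with this abscissa runs from a wall of $Q$, through $Q$ and $Q'$, to a wall of $Q'$.

Suppose that $k=3$, so that $\gamma=1/2$. The child $Q''$ on the top edge of $Q'$ is an upright triangle whose base lies over $(x_1-s^2/2,x_1+s^2/2)$.
The opening in its left edge lies over $(x_2,x_3)$, where
\begin{equation*}
x_2=x_1-\frac{s^2(1+s)}4,\qquad x_3=x_1-\frac{s^2(1-s)}4=x_2+\frac{s^3}2.
\end{equation*}
The child $Q'''$ attached there has a horizontal top edge of length $s^3$ whose midpoint has abscissa $x_2$. The right wall in this edge lies over $(x_2+s^4/2,x_3)$.
Take $x$ slightly less than $x_3$. Then $x\in J$, and $x$ lies under the base of $Q''$. Also \eqref{e14} holds, because $x_3<x_1<1/2$ and
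$x_3-s/2=(1-s)(1-s^2)/4>0$. The vertical segment with this abscissa runs from a wall of $Q$, through $Q$, $Q'$, $Q''$ and $Q'''$, to a wall of $Q'''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that the series in \eqref{e2} converges, and put $\alpha_n=\beta+in\omega$. By Stirling's formula,
\begin{equation*}
\Big|\frac{2\alpha_n}{\Gamma(1-\alpha_n)}\Big|\le C|n|^{\beta+1/2}e^{\pi\omega|n|/2},\quad n\ne0.
\end{equation*}
As $p_s$ is continuous and $\sum_n|c_n|<\infty$, we have $p_s(\log t)t^\beta=\sum_nc_nt^{\alpha_n}$. By \eqref{e7},
\begin{equation*}
p_s(\log t)t^\beta=\int_0^\infty(1-e^{-t\xi^2})\sum_n\frac{2\alpha_nc_n}{\Gamma(1-\alpha_n)}\xi^{-1-2\alpha_n}\,d\xi,
\end{equation*}
and the sum is bounded in modulus by $C\xi^{-1-2\beta}$. Formula \eqref{e7} and its derivative in $\alpha$, at $\alpha=1/2$, represent
$t^{1/2}$ and $t^{1/2}\log t$ with densities bounded by $C\xi^{-2}(1+|\log\xi|)$. So \eqref{e1} is of the form \eqref{e9}, and Lemma~\ref{L2} gives
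\begin{equation}\label{e15}
\nu([K-1,K+1])\le C\theta(K),\quad K\ge2.
\end{equation}

Let $h$ be the distance between the two sides of the rectangle in Lemma~\ref{L5}, and let $r=s^j$. Each branch of generation $j$ contains a copy of this
slab at scale $r$. So $D_s$ contains at least $(k-1)^j=r^{-d}$ pairwise disjoint copies. Choose $\kappa=n\pi/h$, with $n$ odd, such that
$r^{-1}\le\kappa\le r^{-1}+2\pi/h$. Put $K=\kappa/r$, so that $r^2K\to1$ as $j\to\infty$. By Lemma~\ref{L3},
\begin{equation}\label{e16}
\int_0^\infty w_\kappa(r\xi)\,\nu(d\xi)\ge cr^{4-d}.
\end{equation}
By \eqref{e11}, $w_\kappa(r\xi)\le\kappa^{-4}\le r^4$ for $\xi\le K/2$, and $w_\kappa(r\xi)\le(1+(\xi-K)^2)^{-1}$ for all $\xi$.
We sum \eqref{e15} over intervals of length $2$ which cover $[K/2,\infty)$. For large $j$ this yields
\begin{equation}\label{e17}
\int_0^\infty w_\kappa(r\xi)\,\nu(d\xi)\le|D_s|r^4+C\theta(K/2)\le C\big(r^{6-2d}+r^4\log(1/r)\big).
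\end{equation}
Since $0<d<2$, the right-hand side of \eqref{e17} is $o(r^{4-d})$. This contradicts \eqref{e16} and proves \eqref{e2}.
\end{proof}

\section{The contribution to the heat trace from a trap.}\label{S5}
The second term of the heat trace is not the transform of a positive measure, because the Weyl term has been subtracted.
We recover enough positivity by restricting to a layer along the boundary. Throughout this section $m-1<d<m$, and \eqref{e4} is assumed.

For an even Schwartz function $\psi$ on $\R$, let
\begin{equation*}
\|\psi\|_*=\sup_\xi(1+|\xi|)^{m+1}|\psi(\xi)|,\qquad I(\psi)=(2\pi)^{-m}\int_{\R^m}\psi(|\xi|)\,d\xi,
\end{equation*}
and for $r>0$ let
\begin{equation*}
K_r^\psi(x)=\sum_j\psi(r\sqrt{\lambda_j})\varphi_j(x)^2,\qquad
S_r(\psi)=r^d\int_D\big(K^\psi_r(x)-r^{-m}I(\psi)\big)\,dx.
\end{equation*}
The Dirichlet heat kernel is dominated by that of $\R^m$, so $\sum_{\lambda_j\le\Lambda}\varphi_j(x)^2\le C\Lambda^{m/2}$. Hence
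\begin{equation}\label{e18}
|K^\psi_r(x)|+r^{-m}|I(\psi)|\le Cr^{-m}\|\psi\|_*.
\end{equation}
If the Fourier transform of $\psi$ is supported in $[-\tau,\tau]$, then $\psi(r\sqrt L)$ is a superposition of the wave operators
$\cos(\sigma\sqrt L)$ with $|\sigma|\le r\tau$. By finite speed of propagation, as in \cite{CGT},
\begin{equation}\label{e19}
K_r^\psi(x)=r^{-m}I(\psi)\quad\text{if }\dist(x,\partial D)>r\tau.
\end{equation}

\begin{lemma}\label{L6}
Suppose that $t^{d/2}\big(|D|(4\pi t)^{-m/2}-Z_D(t)\big)\to a\in\R$ as $t\downarrow0$. Then for every even Schwartz function $\psi$,
\begin{equation}\label{e20}
\lim_{r\downarrow0}S_r(\psi)=-\frac{2a}{\Gamma(d/2)}\int_0^\infty\psi(\xi)\xi^{d-1}d\xi.
\end{equation}
\end{lemma}

\begin{proof}
If the Fourier transform of $\psi$ is supported in $[-\tau,\tau]$, then \eqref{e4}, \eqref{e18} and \eqref{e19} give
$|S_r(\psi)|\le C\tau^{m-d}\|\psi\|_*$. For general $\psi$ we apply an even, smooth, dyadic partition of unity to the Fourier transform.
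This gives $\psi=\sum_{i\ge0}\psi_i$, where the transform of $\psi_i$ is supported in $[-2^{i+1},2^{i+1}]$, and
\begin{equation*}
|S_r(\psi)|\le C\sum_{i\ge0}2^{i(m-d)}\|\psi_i\|_*.
\end{equation*}
The right-hand side is a continuous seminorm on the even Schwartz functions, and it does not depend on $r$.
So it suffices to prove \eqref{e20} on a set with dense linear span.

For $\psi(\xi)=e^{-t\xi^2}$ we have
\begin{equation*}
S_r(\psi)=r^d\big(Z_D(r^2t)-|D|(4\pi r^2t)^{-m/2}\big)\to-at^{-d/2},
\end{equation*}
which is \eqref{e20}. Differentiation in $t$ shows that the closed span of these Gaussians contains all the functions $\xi^{2n}e^{-\xi^2/2}$.
It therefore contains the even Hermite functions, whose span is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that the limit exists, so that \eqref{e20} holds. Fix $q>(m-1)/(d-m+1)$, and take $\psi$ as in \eqref{e8} with $\tau_0=1$.
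Let $\kappa\ge2$ and $u$ satisfy \eqref{e3}, with $\kappa$ so large that $\tau:=\kappa^q$ exceeds the diameter of $G$. Put
\begin{equation*}
\Psi(\xi)=\psi(\tau(\xi-\kappa))+\psi(\tau(\xi+\kappa)),\qquad Y_r=\{x\in D:\dist(x,\partial D)\le r\tau\}.
\end{equation*}
The function $\Psi$ is even and non-negative, and its Fourier transform is supported in $[-\tau,\tau]$. For $b=d-1$ and $b=m-1$ we have
$\int_0^\infty\Psi(\xi)\xi^bd\xi\le C\kappa^b/\tau$. Here and below the constants do not depend on $\kappa$. By \eqref{e19},
\begin{equation*}
r^d\int_{Y_r}K_r^\Psi\,dx=S_r(\Psi)+r^{d-m}|Y_r|\,I(\Psi).
\end{equation*}
We let $r\downarrow0$ with $\kappa$ fixed, and use \eqref{e4} and \eqref{e20} to get
\begin{equation}\label{e21}
\limsup_{r\downarrow0}r^d\int_{Y_r}K^\Psi_r\,dx\le C\kappa^{d-1}\tau^{-1}+C\kappa^{m-1}\tau^{m-d-1}\le C\kappa^{m-1-q(d-m+1)}.
\end{equation}

Now let $r$ belong to the given sequence of scales, and let $v_1,\dots,v_M$, $M\ge c_0r^{-d}$, be the normalised images of $u$ in pairwise disjoint copies of the trap.
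They are orthonormal. Each copy has diameter less than $r\tau$ and its closure meets $\partial D$, so each $v_i$ vanishes outside $Y_r$.
By Lemma~\ref{L1}, $\|(r^2L-\kappa^2)v_i\|\le1/\tau$.

If $\eta\ge0$ and $|\eta-\kappa|>1/\tau$, then $|\eta^2-\kappa^2|>\kappa/\tau$. By Chebyshev's inequality, the spectral measure of $r\sqrt L$ in the state $v_i$
gives mass at most $\kappa^{-2}\le1/2$ to these $\eta$. At the remaining $\eta$ we have $\Psi(\eta)\ge1$. Hence $\langle\Psi(r\sqrt L)v_i,v_i\rangle\ge1/2$.
The compression of $\Psi(r\sqrt L)$ to $L^2(Y_r)$ is non-negative, and its trace is $\int_{Y_r}K_r^\Psi$. Therefore
\begin{equation}\label{e22}
r^d\int_{Y_r}K_r^\Psi\,dx\ge r^d\sum_{i=1}^M\langle\Psi(r\sqrt L)v_i,v_i\rangle\ge\frac{c_0}2.
\end{equation}
The exponent of $\kappa$ in \eqref{e21} is negative. So \eqref{e21} and \eqref{e22} are incompatible for large $\kappa$, and the first assertion is proved.

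If \eqref{e5} held, then $Z_D(t)=t\int_0^\infty e^{-t\lambda}N_D(\lambda)d\lambda$ would show that the limit exists and equals $a\Gamma(1+d/2)$.
This gives the second assertion.
\end{proof}

\section{The counting function of the perturbed drum $D_{s,g}$.}\label{S6}
The trap we use is a neighbourhood of the minor axis of an ellipse. Its quasimodes go back to \cite{KR}, and we include their construction.

\begin{lemma}\label{L7}
Let $\mathcal{E}$ be an open ellipse with foci $(\pm\ell,0)$, and let $0<\varepsilon<\ell$. Put
$G=\{(x,y)\in\mathcal{E}:|x|<\varepsilon\}$ and $\Gamma=\partial G\cap\partial\mathcal{E}$. Then $(G,\Gamma)$ is a trap.
\end{lemma}

\begin{proof}
We use the coordinates $x=\ell\cosh\rho\cos\vartheta$, $y=\ell\sinh\rho\sin\vartheta$, with $\rho\in\R$ and $0<\vartheta<\pi$.
In these the ellipse is given by $|\rho|<\rho_0$, and
\begin{equation*}
\Delta=W^{-1}(\partial_\rho^2+\partial_\vartheta^2),\qquad W=\ell^2(\cosh^2\rho-\cos^2\vartheta).
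\end{equation*}
Choose an open interval $J$ about $\pi/2$ so short that $|x|<\varepsilon$ on $[-\rho_0,\rho_0]\times\overline J$. On this set $W$ is bounded above and away from $0$.

Let $\Theta$ be the normalised first Dirichlet eigenfunction of $-\partial_\vartheta^2+\kappa^2\ell^2\cos^2\vartheta$ on $J$, with eigenvalue $b(\kappa)$.
The function $b$ is continuous. A test function of width $\kappa^{-1/2}$ centred at $\pi/2$ shows that $b(\kappa)=O(\kappa)$. For smooth real $\zeta$ we have
\begin{equation*}
\int_J|(\zeta\Theta)'|^2+\int_J(\kappa^2\ell^2\cos^2\vartheta-b(\kappa))\zeta^2\Theta^2=\int_J(\zeta')^2\Theta^2.
\end{equation*}
If $\zeta$ vanishes near $\pi/2$, then $\|(\zeta\Theta)'\|+\kappa\|\zeta\Theta\|\le C\|\zeta'\Theta\|$ for large $\kappa$.
We iterate this with nested cut-off functions. It follows that, outside any fixed neighbourhood of $\pi/2$, the $H^1$ norm of $\Theta$ is $O(\kappa^{-q})$ for every $q$.

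Let $\sigma_n(\kappa)$ be the $n$th Dirichlet eigenvalue of $-\partial_\rho^2-\kappa^2\ell^2\cosh^2\rho+b(\kappa)$ on $(-\rho_0,\rho_0)$.
It is continuous in $\kappa$. It tends to $+\infty$ as $n\to\infty$ for fixed $\kappa$, and to $-\infty$ as $\kappa\to\infty$ for fixed $n$.
So there are arbitrarily large $\kappa$ at which some $\sigma_n(\kappa)$ is $0$. For such $\kappa$ let $R$ be the corresponding normalised eigenfunction.

Take $\chi\in C_c^\infty(J)$ equal to $1$ near $\pi/2$, and put $u=R(\rho)\chi(\vartheta)\Theta(\vartheta)$. Then $u$ is admissible, $\|u\|\ge c$ for large $\kappa$, and
\begin{equation*}
(\Delta+\kappa^2)u=W^{-1}R\,(\chi''\Theta+2\chi'\Theta').
\end{equation*}
The norm of the right-hand side is $O(\kappa^{-q})$ for every $q$. Normalising $u$ gives \eqref{e3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Here $1<d<2$. Fix $x_0\in(s/2,1/2)$, and fix $\zeta\in C_c^\infty((s/2,1/2))$ with $0\le\zeta\le1$ and $\zeta=1$ on some interval $[x_0-\varepsilon,x_0+\varepsilon]$.
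For large $a_0$ let
\begin{equation*}
g(x)=\frac{\zeta(x)}2\Big(1-\sqrt{1-(x-x_0)^2/a_0^2}\,\Big).
\end{equation*}
Then $g\to0$ in $C^\infty$ as $a_0\to\infty$. For $|x-x_0|<\varepsilon$ the set $Q_g$ coincides with the ellipse which has centre $(x_0,0)$ and
semi-axes $a_0$ and $1/2$. By Lemma~\ref{L7}, this part of $Q_g$ is a trap. Generation $j$ supplies at least $3^j=s^{-jd}$ pairwise
disjoint copies of it in $D_{s,g}$ at scale $s^j$.

It remains to check \eqref{e4}. A point of one of the pieces which is within $r$ of $\partial D_{s,g}$ is also within $r$ of the boundary of that piece.
Since $3s>1>3s^2$, the set in \eqref{e4} has area at most
\begin{equation*}
C\sum_{j\ge0}3^j\min\{s^jr,s^{2j}\}\le Cr^{2-d},\quad r>0.
\end{equation*}
Theorem~\ref{T3} now applies to $D_{s,g}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
Barlow, M. T., Kigami, J.: Localized eigenfunctions of the Laplacian on p.c.f. self-similar sets.
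J. London Math. Soc. \textbf{56}, 320--332 (1997).

\bibitem{vdB}
van den Berg, M.: Heat equation on the arithmetic von Koch snowflake.
Probab. Theory Relat. Fields \textbf{118}, 17--36 (2000).

\bibitem{vdBdH}
van den Berg, M., den Hollander, F.: Asymptotics for the heat content of a planar region with a fractal polygonal boundary.
Proc. London Math. Soc. \textbf{78}, 627--661 (1999).

\bibitem{vdBS}
van den Berg, M., Srisatkunarajah, S.: Heat flow and Brownian motion for a region in $\R^2$ with a polygonal boundary.
Probab. Theory Relat. Fields \textbf{86}, 41--52 (1990).

\bibitem{B}
Berry, M. V.: Distribution of modes in fractal resonators. In: Structural Stability in Physics, 51--53. Springer, Berlin (1979).

\bibitem{CGT}
Cheeger, J., Gromov, M., Taylor, M.: Finite propagation speed, kernel estimates for functions of the Laplace operator,
and the geometry of complete Riemannian manifolds. J. Differential Geom. \textbf{17}, 15--53 (1982).

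\bibitem{D}
Donnelly, H.: Quantum unique ergodicity. Proc. Amer. Math. Soc. \textbf{131}, 2945--2951 (2003).

\bibitem{E}
Endo, Y.: Counterexamples to the modified Weyl--Berry conjecture on simply connected fractal drums. arXiv:2612.17027 (2026).

\bibitem{FLV}
Fleckinger, J., Levitin, M., Vassiliev, D.: Heat equation on the triadic von Koch snowflake: asymptotic and numerical analysis.
Proc. London Math. Soc. \textbf{71}, 372--396 (1995).

\bibitem{FV}
Fleckinger-Pell\'e, J., Vassiliev, D.: An example of a two-term asymptotics for the ``counting function'' of a fractal drum.
Trans. Amer. Math. Soc. \textbf{337}, 99--116 (1993).

\bibitem{H}
Hassell, A.: Ergodic billiards that are not quantum unique ergodic. Ann. of Math. \textbf{171}, 605--618 (2010).

\bibitem{HL}
Hoffer, W. E., Lapidus, M. L.: On complex dimensions and heat content of self-similar fractals. arXiv:2508.09512 (2025).

\bibitem{KR}
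Keller, J. B., Rubinow, S. I.: Asymptotic solution of eigenvalue problems. Ann. Physics \textbf{9}, 24--75 (1960).

\bibitem{L}
Lapidus, M. L.: Vibrations of fractal drums, the Riemann hypothesis, waves in fractal media and the Weyl--Berry conjecture.
In: Ordinary and Partial Differential Equations IV, Pitman Res. Notes Math. Ser. \textbf{289}, 126--209. Longman, Harlow (1993).

\bibitem{LV}
Levitin, M., Vassiliev, D.: Spectral asymptotics, renewal theorem, and the Berry conjecture for a class of fractals.
Proc. London Math. Soc. \textbf{72}, 188--214 (1996).

\bibitem{R}
Ralston, J. V.: Approximate eigenfunctions of the Laplacian. J. Differential Geom. \textbf{12}, 87--100 (1977).

\end{thebibliography}
\end{document}
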